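\documentclass[12pt]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{label={\rm(\arabic*)}}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GL}{GL}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fh}{\mathfrak h}
\newcommand{\df}[1]{\textbf{#1}}

\title{Generic Identifiability of Hidden Quantum Markov Models}
\author{Claude}
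\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A quantum instrument applied repeatedly to a $d$-level system produces a classical stochastic process. We determine when the law of this process identifies a generic instrument up to a unitary or antiunitary change of basis. For instruments with $m\ge8$ outcomes, each of Kraus rank at most $k$, it does so if and only if
\[
m(d^2-k)^2>(d^2-1)^2.
\]
When equality holds, the law is shared by finitely many inequivalent instruments, and by at least two. Below the threshold it is shared by infinitely many.

Fewer outcomes suffice when the Kraus rank is small. In every dimension five are enough if $k\le d^2/2$, four if $k\le d^2/3$, and two if $k=1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $M_d$ denote the complex $d\times d$ matrices, where $d\ge2$. A \df{state} is a positive semidefinite matrix of trace one. An \df{instrument} with $m$ outcomes is a tuple $\Phi=(\Phi_1,\dots,\Phi_m)$ of maps on $M_d$ of the form
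\begin{equation}\label{eq:kraus}
\Phi_a(\rho)=\sum_{j=1}^k K_{aj}\rho K_{aj}^*,\qquad \sum_{a,j}K_{aj}^*K_{aj}=I.
\end{equation}
The least number of terms needed to write $\Phi_a$ is its \df{Kraus rank}. Physically, the index $a$ is recorded and the index $j$ is lost to the environment. For $m\ge2$ and $1\le k\le d^2$, let $\cI=\cI(d,m,k)$ be the set of all instruments \eqref{eq:kraus}. It is compact and semialgebraic.

The map $\sum_a\Phi_a$ always fixes some state $\rho$. The numbers
\begin{equation}\label{eq:law}
P(a_1,\dots,a_\ell)=\tr\big(\Phi_{a_\ell}\cdots\Phi_{a_1}(\rho)\big)
\end{equation}
then form the law of a stationary process, and the pair $(\Phi,\rho)$ is called a \df{hidden quantum Markov model} \cite{MBW}. Two instruments are \df{indistinguishable} if, for some choice of fixed states, they give the same law. They are \df{equivalent} if they are conjugate under a map
\begin{equation}\label{eq:wigner}
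\rho\mapsto U\rho U^*\qquad\text{or}\qquad\rho\mapsto U\rho^{\mathsf T}U^*
\end{equation}
with $U$ unitary. Equivalent instruments are indistinguishable. Call $\Phi\in\cI$ \df{identifiable} if it is equivalent to every member of $\cI$ that is indistinguishable from it. A property holds for \df{generic} $\Phi$ if it holds outside a semialgebraic subset of $\cI$ of smaller dimension.

The identifiability problem for classical hidden Markov models goes back to Blackwell and Koopmans \cite{BK}. Generic identifiability was established by Petrie \cite{Pet} and by Allman, Matias and Rhodes \cite{AMR}. The quantum problem arises whenever the dynamics of an open system is to be inferred from a measurement record \cite{Mab}. Gu\c t\u a and Kiukas \cite{GK} solved it for primitive quantum Markov chains when the whole quantum output is available, and \cite{GKG} treats irreducible chains. In that setting nothing is lost to the environment and the output may be measured in any way.

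Less is known when only the law \eqref{eq:law} is available. Linear realization theory determines the dynamics up to an arbitrary similarity of the $d^2$-dimensional space $M_d$. Burgarth and Yuasa \cite{BY} develop this point of view and exhibit similar open systems that are not unitarily equivalent. Riechers and Elliott \cite{RE} use it to decide whether two given models produce the same process and to bound the dimension of a model from below. These results do not say when the similarity must have the form \eqref{eq:wigner}. To our knowledge this question has remained open even for generic instruments, and it is the subject of this article.

\subsection{Main Results}
The answer is governed by the integer
\[
\Delta=m(d^2-k)^2-(d^2-1)^2.
\]
The first term counts the equations imposed by the bound on the Kraus ranks. The second counts the similarities, modulo those that preserve all Kraus ranks.

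\subsubsection{The threshold}

\begin{theorem}\label{thm:main}
Let $\Phi\in\cI(d,m,k)$ be generic.
\begin{enumerate}
\item\label{it:below} If $\Delta<0$, then $\Phi$ is indistinguishable from infinitely many pairwise inequivalent members of $\cI$.
\item\label{it:at} If $\Delta=0$, then $\Phi$ is not identifiable.
\item\label{it:finite} If $\Delta\ge0$ and $m\ge4$, then the members of $\cI$ that are indistinguishable from $\Phi$ form finitely many equivalence classes.
\item\label{it:above} If $\Delta>0$ and $m\ge8$, then $\Phi$ is identifiable.
\end{enumerate}
In particular, for $m\ge8$ a generic instrument is identifiable if and only if $\Delta>0$.
\end{theorem}

\begin{proof}
Parts \ref{it:finite} and \ref{it:above} are proved in Section \ref{sec:above} by complex algebraic geometry. The main steps are a degeneration to maps of the form $\rho\mapsto x\rho$ and a duality between the ranks $k$ and $d^2-k$. Parts \ref{it:below} and \ref{it:at} are proved in Section \ref{sec:below}, the latter by a mod $2$ degree argument.
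\end{proof}

If $\Delta=0$, then $m$ is a perfect square, so the hypothesis $m\ge4$ in \ref{it:finite} is automatic.

\subsubsection{Few outcomes}

\begin{theorem}\label{thm:few}
A generic $\Phi\in\cI(d,m,k)$ is identifiable in each of the following cases.
\begin{enumerate}
\item\label{it:five} $m\ge5$ and $\Delta\ge(d^2-k)^2$. This includes $m\ge5$ and $2k\le d^2+1$.
\item\label{it:four} $m\ge4$ and $3k\le d^2+2$.
\item\label{it:two} $m\ge2$ and $k=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
See Subsection \ref{ssec:proofs}.
\end{proof}

We do not decide identifiability in the cases with $m\le7$ and $\Delta>0$ that Theorem \ref{thm:few} omits.

\subsection{Reader's Guide}
Section \ref{sec:similarity} reduces the positive results to the problem of recovering a tensor product structure from $m$ operators of low tensor rank. An analogous problem, for one local Hamiltonian, is studied by Cotler, Penington and Ranard \cite{CPR}. Section \ref{sec:subspaces} contains the linear algebra needed for the degeneration. Sections \ref{sec:above} and \ref{sec:below} prove the positive and negative results respectively. Standard facts about complex varieties and semialgebraic sets can be found in \cite{Har} and \cite{BCR}.

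\section{From Outcome Statistics to Simultaneous Similarity}\label{sec:similarity}

\subsection{Set up}
Throughout,
\[
n=d^2,\qquad N=n-1,\qquad s=n-k,
\]
so that $\Delta=ms^2-N^2$. Let $\fs\subseteq M_d$ be the $N$-dimensional space of traceless matrices. A property holds for a \df{general} point of an irreducible complex variety if it holds on a nonempty Zariski open set. Recall that every dense constructible set contains such an open set.

Identify the algebra $\cL$ of linear maps on $M_d$ with $M_d\otimes M_d$ by $(x\otimes y)(\rho)=x\rho y^{\mathsf T}$. The \df{rank} of an element of a tensor product always means its rank as a tensor. The rank of $\Phi_a=\sum_jK_{aj}\otimes\overline{K_{aj}}$ is its Kraus rank \cite{Choi}. The set
\[
X_k=\{T\in\cL:\operatorname{rank}T\le k\}
\]
is an irreducible variety of codimension $s^2$. For $1\le k<n$ its singular locus is $X_{k-1}$.

Orthogonality refers to the bilinear form $\tr(xy)$ on $M_d$ and to the bilinear form $\Tr(TY)$ on $\cL$, where $\Tr=\tr\otimes\tr$. If $T$ has rank $k$, then there are unique $s$-dimensional subspaces $E,F\subseteq M_d$ with $T\in E^\perp\otimes F^\perp$, and
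\begin{equation}\label{eq:tangent}
\text{the tangent space to $X_k$ at $T$ is }(E\otimes F)^\perp.
\end{equation}

Let $H\subseteq\GL(M_d)$ be the group generated by transposition and the invertible maps $x\otimes y$. Conjugation by transposition exchanges the two tensor factors, so conjugation by $H$ preserves rank. The Lie algebra of $H$ and its orthogonal complement are
\[
\fh=M_d\otimes I+I\otimes M_d,\qquad \fh^\perp=\fs\otimes\fs.
\]
For $T=(T_1,\dots,T_m)\in X_k^m$, the set
\[
\Gamma_k(T)=\{S\in\GL(M_d):ST_aS^{-1}\in X_k\text{ for all }a\}
\]
is a union of cosets $HS$. Call $T$ \df{$k$-finite} if there are finitely many cosets, and \df{$k$-rigid} if $\Gamma_k(T)=H$. Both properties define constructible sets, and both persist when the tuple is lengthened. Call $T$ \df{generating} if its entries generate $\cL$ as a unital algebra. This is a Zariski open condition.

\begin{lemma}\label{lem:stabilizer}
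If $1\le k<n$ and $SX_kS^{-1}\subseteq X_k$, then $S\in H$.
\end{lemma}

\begin{proof}
The inclusion is an equality because $X_k$ is irreducible. Passing repeatedly to singular loci gives $SX_1S^{-1}=X_1$. Thus $S$ normalizes the group of invertible elements of $X_1$, and hence the Lie algebra $[\fh,\fh]=(\fs\otimes I)\oplus(I\otimes\fs)$. It permutes the two simple ideals. After composing with transposition, we may assume that it fixes each of them. Conjugation by $S$ then restricts to automorphisms of the algebras $M_d\otimes I$ and $I\otimes M_d$. These automorphisms are inner, so $S=x\otimes y$ for some $x,y$.
\end{proof}

The case $k=1$ is special because $X_1$ is closed under multiplication. The next proof is a Zariski density argument of the kind used in marked length rigidity \cite{Kim}.

\begin{lemma}\label{lem:perfect}
A general pair in $X_1^2$ is generating and $1$-rigid. Consequently a general tuple in $X_k^m$ is generating for all $k\ge1$ and $m\ge2$.
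\end{lemma}

\begin{proof}
Let $T_a=x_a\otimes y_a$ be invertible for $a=1,2$. Assume that the $2d$ eigenvalues of $x_1$ and $y_1$ are multiplicatively independent. Assume also that $x_2^{\pm1}$ have no zero entries in an eigenbasis of $x_1$, and likewise for $y_2$ and $y_1$. Such pairs are dense in $X_1^2$, so it suffices to treat them.

The Zariski closure in $\GL_d\times\GL_d$ of the semigroup generated by the $(x_a,y_a)$ is a group, and it contains the diagonal torus. Its Lie algebra is therefore spanned by the diagonal matrices and some root spaces. Let $p$ be a diagonal projection of rank one. The Lie algebra contains $(x_2px_2^{-1},0)$ and $(0,y_2py_2^{-1})$, so it contains every root space. Hence the words in $T_1,T_2$ are Zariski dense in $X_1$, and in particular they span $\cL$.

If $S\in\Gamma_1(T)$, then $S$ conjugates every word into $X_1$. Thus $SX_1S^{-1}\subseteq X_1$, and Lemma \ref{lem:stabilizer} applies.
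\end{proof}

\subsection{Instruments}
Let $G$ be the group of invertible elements of $\cL$ that preserve the trace and map Hermitian matrices to Hermitian matrices. If $\rho\mapsto x\rho y^{\mathsf T}$ lies in $G$, then $y^{\mathsf T}=x^{-1}$ and $x^*x$ is scalar. Hence
\[
\cU=G\cap H
\]
is the group of maps \eqref{eq:wigner}. It is compact, of dimension $N$.

Completely positive maps of Kraus rank $r$ correspond to positive semidefinite $n\times n$ matrices of rank $r$. They form a manifold of dimension $n^2-(n-r)^2$. Multiplying all $K_{aj}$ on the right by a common matrix shows that the normalization in \eqref{eq:kraus} imposes $n$ independent real equations. So the set $\cI^\circ$ of instruments all of whose Kraus ranks equal $k$ is a manifold, it is open in $\cI$, and
\begin{equation}\label{eq:dimI}
\dim\cI=\dim\cI^\circ=m(n^2-s^2)-n,\qquad
\dim(\cI\setminus\cI^\circ)\le\dim\cI-(2s+1).
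\end{equation}

We use the Perron--Frobenius theorem of Evans and H\o egh-Krohn \cite{EH}. If the Kraus operators of a completely positive map on $M_d$ have no common nontrivial invariant subspace, then its spectral radius is a positive simple eigenvalue, and both the map and its adjoint have a positive definite eigenvector for it. This applies to $\sum_a\Phi_a$ whenever $\Phi$ is a generating tuple of completely positive maps. Indeed, the matrices supported on a common invariant subspace would form an invariant subspace for every $\Phi_a$.

The next lemma is a form of the uniqueness of minimal linear realizations \cite{Sch61}; compare \cite{BY,RE}.

\begin{lemma}\label{lem:realization}
Suppose $\Phi,\Psi\in\cI$ and $\Phi$ is generating. Then $\Phi$ and $\Psi$ are indistinguishable if and only if $\Psi=S\Phi S^{-1}$ for some $S\in G$. Such an $S$ is unique.
\end{lemma}

\begin{proof}
For a word $w$, write $\Phi_w$ for the corresponding product. Suppose $\tr\Phi_w(\rho)=\tr\Psi_w(\sigma)$ for all $w$. The vectors $\Phi_w(\rho)$ span $M_d$, and the functionals $\tr\circ\,\Phi_v$ span its dual. So the columns of the infinite matrix $(\tr\Phi_v\Phi_w(\rho))_{v,w}$ span a space of dimension $n$. This forces the same two spanning properties for $\Psi$ and $\sigma$. The linear relations among the $\Phi_w(\rho)$, and those among the $\Psi_w(\sigma)$, are therefore exactly the relations among these columns. Hence $S\Phi_w(\rho)=\Psi_w(\sigma)$ defines an invertible map. It lies in $G$ and intertwines $\Phi$ with $\Psi$.

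Conversely, suppose $\Psi=S\Phi S^{-1}$ with $S\in G$, and let $\sigma$ be a fixed state for $\Psi$. Then $S^{-1}\sigma$ has trace one and is fixed by $\sum_a\Phi_a$. By the Perron--Frobenius theorem it is the fixed state of $\Phi$, so the laws agree. Finally, only scalars commute with $\Phi$, and the only scalar in $G$ is $1$.
\end{proof}

\begin{prop}\label{prop:transfer}
If a general tuple in $X_k^m$ is $k$-rigid, then a generic $\Phi\in\cI$ is identifiable. If a general tuple is $k$-finite, then the members of $\cI$ that are indistinguishable from a generic $\Phi$ form finitely many equivalence classes.
\end{prop}

\begin{proof}
Two elements of $G$ in the same coset of $H$ lie in the same coset of $\cU$. By Lemma \ref{lem:realization}, it therefore suffices to show that a generic instrument is generating and $k$-rigid (respectively, $k$-finite). Let $Z\subsetneq X_k^m$ be the Zariski closure of the set of tuples for which this fails. It is invariant under nonzero scalars and under conjugation by $H$.

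Tuples of completely positive maps are Zariski dense in $X_k^m$, because a polynomial that vanishes at all points $(K,\overline K)$ is zero. Choose such a tuple outside $Z$, with Kraus operators $K_{aj}$. It is generating, so $\sum K_{aj}^*QK_{aj}=\lambda Q$ for some $\lambda>0$ and some positive definite $Q$. The operators $\lambda^{-1/2}Q^{1/2}K_{aj}Q^{-1/2}$ define an instrument outside $Z$.

The normalized arrays $(K_{aj})$ form a connected real analytic manifold, namely a Stiefel manifold. The preimage of $Z$ in it is a proper analytic subset and so has empty interior. Hence $Z\cap\cI^\circ$ has empty interior in $\cI^\circ$, and \eqref{eq:dimI} gives $\dim(Z\cap\cI)<\dim\cI$.
\end{proof}

\section{Sums of Tensor Products of Subspaces}\label{sec:subspaces}

\subsection{General Subspaces}
In this subsection $E_1,F_1,\dots,E_m,F_m$ range over the $s$-dimensional subspaces of $\fs$. The first lemma belongs to Schofield's theory of general representations of quivers \cite{Sch92}. We prove it by a direct count.

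\begin{lemma}\label{lem:span}
Suppose $1\le s\le N/2$ and $ms^2\ge N^2$. For general $(E_a,F_a)_a$,
\begin{equation}\label{eq:span}
\sum_{a=1}^mE_a\otimes F_a=\fs\otimes\fs.
\end{equation}
\end{lemma}

\begin{proof}
If \eqref{eq:span} fails, then a nonzero bilinear form on $\fs$ vanishes on every $E_a\times F_a$. Fix a form $\varphi$ of rank $r\ge1$, and consider the pairs $(E,F)$ with $\varphi(E,F)=0$. Let $e$ and $f$ be the dimensions of the images of $E$ and $F$ modulo the left and right radicals of $\varphi$. Then $e,f\le s$ and $e+f\le r$. The pairs with given $e$ and $f$ have codimension
\[
c=(s-e)(r-e)+(s-f)(r-f)+ef
\]
in the product of the two Grassmannians. The first two terms account for the dimensions of the images, and the third for their orthogonality.

Put $t=(e+f)/2$. Since $ef\le t^2$,
\[
c\ge2sr-2(s+r)t+3t^2.
\]
The right side decreases for $t\le(s+r)/3$, and $t\le\min(s,r/2)\le(s+r)/3$. Hence $c\ge s^2$ if $r\ge2s$, and $c\ge sr-r^2/4$ if $r\le2s$. The function $h(x)=x(2-x)$ increases on $[0,1]$, so in both cases
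\[
c\ge s^2h\big(\min(1,r/(2s))\big)\ge s^2h(r/N).
\]
The tuples annihilated by $\varphi$ thus have codimension at least $ms^2h(r/N)\ge r(2N-r)$. The forms of rank $r$, taken up to scalars, have dimension $r(2N-r)-1$. So a general tuple is annihilated by none of them.
\end{proof}

\begin{lemma}\label{lem:relation}
Suppose $1\le s\le N/2$ and $ms^2>N^2$. For general $(E_a,F_a)_a$ there are tensors $W_a\in E_a\otimes F_a$, each of rank $s$, with $\sum_aW_a=0$.
\end{lemma}

\begin{proof}
We first show that a general tuple $(E_a)$ has the following property:
\begin{equation}\label{eq:stable}
\text{if }\dim(U\cap E_a)\ge r\text{ for all }a,\text{ then }\dim U\ge Nr/s.
\end{equation}
Suppose $1\le r\le s$ and $r\le u=\dim U<Nr/s$. Then $u<N$ and
\[
N-u-s+r>(N-u)(N-s)/N>0.
\]
The subspaces $E$ with $\dim(U\cap E)\ge r$ have codimension
\[
r(N-u-s+r)>\frac{s(N-s)}{N^2}\,u(N-u)\ge\frac{u(N-u)}m.
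\]
Since $U$ depends on $u(N-u)$ parameters, \eqref{eq:stable} follows.

Over the open set where \eqref{eq:span} holds, the relations $\sum W_a=0$ with $W_a\in E_a\otimes F_a$ form a vector bundle $\mathcal K$ with fibers of dimension $ms^2-N^2>0$. It is irreducible, and
\[
\dim\mathcal K=ms(2N-s)-N^2.
\]
It is also invariant under permutations of the indices. So at a general point all $W_a$ have the same rank $r\ge1$. Let $U$ and $V$ be the smallest subspaces such that all $W_a$ lie in $U\otimes V$, and let $u,v$ be their dimensions. Applying \eqref{eq:stable} to $(E_a)$ and to $(F_a)$ gives $u,v\ge Nr/s$.

The tangent spaces at the $W_a$ to the manifold of tensors of rank $r$ add up to $U\otimes\fs+\fs\otimes V$. Hence, near $(W_a)$, the variety of $m$-tuples of rank $r$ tensors with sum zero has dimension at most
\[
mr(2N-r)-N^2+(N-u)(N-v).
\]
Given $(W_a)$, the subspaces $E_a,F_a$ depend on at most $2m(s-r)(N-s)$ parameters. Comparing the sum of these two numbers with $\dim\mathcal K$ gives
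\[
m(s-r)^2\le(N-u)(N-v)\le\frac{N^2}{s^2}(s-r)^2.
\]
Since $ms^2>N^2$, we conclude that $r=s$.
\end{proof}

\subsection{Hollow Subspaces}
A subspace of $\fs$ is \df{hollow} if there is a basis of $\C^d$ in which all of its elements have zero diagonal. A tuple $(E_a)$ of subspaces \df{can be made hollow} if there is a linear bijection $g$ of $\fs$ such that every $gE_a$ is hollow. The basis may depend on $a$. Replacing each $E_a$ by $gE_a$ preserves the conclusions of Lemmas \ref{lem:span} and \ref{lem:relation}.

\begin{lemma}\label{lem:hollow}
A general $m$-tuple of $s$-dimensional subspaces of $\fs$ can be made hollow if either
\begin{enumerate}
\item\label{it:small} $s\le d$; or
\item\label{it:share} $m\le(d+1)\lfloor(d^2-d)/s\rfloor$.
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof orthogonal complements are taken inside $\fs$. Let $\fd$ be the space of traceless diagonal matrices, so that $\fd^\perp$ consists of the matrices with zero diagonal. Let $e_j\in\fd^\perp$ have ones in the off-diagonal positions of row $j$ and zeros elsewhere. The map
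\begin{equation}\label{eq:inj}
\fd^d\to\fd^\perp,\qquad(h_1,\dots,h_d)\mapsto\sum_j[h_j,e_j],
\end{equation}
is injective, because the $(j,q)$ entry of the sum is $(h_j)_{jj}-(h_j)_{qq}$.

For \ref{it:small}, consider the map
\[
\GL_d\times(\fd^\perp)^s\to\fs^s,\qquad(x,z_1,\dots,z_s)\mapsto(xz_jx^{-1})_j.
\]
If $(h_j)\in\fs^s$ is orthogonal to the range of its differential at $(I,e_1,\dots,e_s)$, then $h_j\in\fd$ and $\sum_j[h_j,e_j]=0$. So all $h_j$ vanish, and the map is dominant. Thus a general $s$-dimensional subspace is itself hollow.

For \ref{it:share}, put $\fd_0=\fd$ and $\fd_j=\exp(\epsilon e_j)\,\fd\exp(-\epsilon e_j)$ for $1\le j\le d$. As $\epsilon\to0$, the linear map
\[
(h_0,\dots,h_d)\mapsto h_0+\epsilon^{-1}\sum_{j=1}^d\big(\exp(\epsilon e_j)h_j\exp(-\epsilon e_j)-h_j\big)
\]
on $\fd^{d+1}$ tends to $h_0-\sum_j[h_j,e_j]$, which is injective by \eqref{eq:inj}. Since $(d+1)(d-1)=N$, we get $\fs=\fd_0\oplus\dots\oplus\fd_d$ for small $\epsilon\ne0$. Each $\fd_j^\perp$ is hollow. Therefore subspaces $P_0,\dots,P_d$ of dimension $d^2-d$ can be made hollow whenever the $P_j^\perp$ are linearly independent.

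Divide the indices $a$ into $d+1$ classes, each with at most $\lfloor(d^2-d)/s\rfloor$ members. Consider the irreducible variety of all $((P_j),(E_a))$ such that $E_a\subseteq P_j$ for $a$ in class $j$. It maps onto the variety of all tuples $(E_a)$. The dense open subset on which the $P_j^\perp$ are independent has dense image, and \ref{it:share} follows.
\end{proof}

\begin{cor}\label{cor:hollow}
Suppose $1\le s\le N/2$, $s\ne d+1$ and $m=\lceil N^2/s^2\rceil$. Then a general $m$-tuple of $s$-dimensional subspaces of $\fs$ can be made hollow.
\end{cor}

\begin{proof}
By Lemma \ref{lem:hollow}\,\ref{it:small} we may assume $d+2\le s\le N/2$, so that $d\ge4$. Put $q=\lfloor(d^2-d)/s\rfloor$. It suffices to show that $(d+1)q\ge N^2/s^2$, that is, $qs^2\ge N(d-1)$. If $d=4$, then $(s,q)$ is $(6,2)$ or $(7,1)$, and $qs^2\ge45$.

Let $d\ge5$. Since $qs\ge d^2-d+1-s$,
\[
qs^2-N(d-1)\ge s(d^2-d+1-s)-N(d-1).
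\]
The right side is concave in $s$. It equals $d^2-4d-3>0$ at $s=d+2$ and $N(d^2-6d+7)/4>0$ at $s=N/2$.
\end{proof}

\section{Above the Threshold a General Tuple is Rigid}\label{sec:above}

Throughout this section $1\le k<n$, so that $1\le s\le N$.

\subsection{An Infinitesimal Criterion}
Let $\cB$ be the set of triples $(T,E,F)$, where $E,F\subseteq M_d$ are $s$-dimensional and $T\in E^\perp\otimes F^\perp$. It is a vector bundle over a product of Grassmannians, and it maps onto $X_k$. For $Y\in E\otimes F$, both $TY$ and $YT$ are orthogonal to $\fh$, so $[T,Y]\in\fs\otimes\fs$. Call a point $(T_a,E_a,F_a)_a$ of $\cB^m$ \df{spanning} if
\[
\sum_{a=1}^m[T_a,E_a\otimes F_a]=\fs\otimes\fs.
\]
This is a Zariski open condition. Let $\cM\subseteq\cL^m$ be the Zariski closure of the range of
\[
\pi:\GL(M_d)\times X_k^m\to\cL^m,\qquad\pi(S,T)=S^{-1}TS.
\]

\begin{lemma}\label{lem:criterion}
If $\cB^m$ has a spanning point, then a general $T\in X_k^m$ has the following properties.
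\begin{enumerate}
\item\label{it:kfinite} $T$ is $k$-finite.
\item\label{it:smooth} The tangent space to $\cM$ at $T$ is the range of the differential of $\pi$ at $(I,T)$.
\item\label{it:exact} For each $S\in\Gamma_k(T)$, every $ST_aS^{-1}$ has rank exactly $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
A general point of $\cB^m$ is spanning and has all $T_a$ of rank $k$. The differential of $\pi$ at $(I,T)$ is
\begin{equation}\label{eq:differential}
(Z,\dot T)\mapsto\big([T_a,Z]+\dot T_a\big)_a.
\end{equation}
Note that $\Tr([T_a,Z]Y)=-\Tr(Z[T_a,Y])$. By \eqref{eq:tangent}, the kernel of \eqref{eq:differential} is therefore isomorphic to the space of all $Z$ orthogonal to $\sum_a[T_a,E_a\otimes F_a]$, which is $\fh$. On the other hand, $H$ acts freely on each fiber of $\pi$ by $(S,T)\mapsto(hS,hTh^{-1})$. Hence
\[
\dim\cM=\dim\big(\GL(M_d)\times X_k^m\big)-\dim H.
\]

Consider three subsets of $\cM$: the points whose fiber has dimension greater than $\dim H$, the singular points, and the image of the set $\Sigma$ of pairs $(S,T)$ in which some $T_a$ has rank less than $k$. None of them is dense. For the third, this is because $\Sigma$ is a proper closed union of $H$-orbits. All three are invariant under conjugation, so their closures do not contain $X_k^m$. A general $T$ thus avoids all three. Since the fiber over $T$ is $\{(S,STS^{-1}):S\in\Gamma_k(T)\}$, the assertions follow.
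\end{proof}

Spanning points are easiest to find where every $T_a$ has rank one.

\begin{lemma}\label{lem:degenerate}
Let $E',F'\subseteq\fs$ have dimension at most $s$, with $E'$ hollow. Then there is a point $(x\otimes I,E,F)\in\cB$ with $F'\subseteq F\subseteq\fs$ and $E'\subseteq[x,E]$. In particular,
\[
[x\otimes I,E\otimes F]=[x,E]\otimes F\supseteq E'\otimes F'.
\]
\end{lemma}

\begin{proof}
Work in a basis in which the elements of $E'$ have zero diagonal, and let $x$ be diagonal with distinct entries. The matrices with zero diagonal are orthogonal to $x$, and $e\mapsto[x,e]$ is a bijection on them. Enlarge the preimage of $E'$ under this bijection to an $s$-dimensional subspace $E$ of $x^\perp$. Enlarge $F'$ to an $s$-dimensional subspace $F$ of $\fs=I^\perp$.
\end{proof}

\begin{prop}\label{prop:finite}
The variety $\cB^m$ has a spanning point if $m\ge4$ and $ms^2\ge N^2$, or if $m\ge3$ and $s\ge2N/3$. In these cases a general tuple in $X_k^m$ is $k$-finite.
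\end{prop}

\begin{proof}
By Lemmas \ref{lem:criterion} and \ref{lem:degenerate}, it suffices to write $\fs\otimes\fs$ as a sum of at most $m$ products $E'\otimes F'$, with factors of dimension at most $s$ and with $E'$ hollow.

First let $m\ge4$ and $ms^2\ge N^2$. If $s\le N/2$ and $s\ne d+1$, combine Lemma \ref{lem:span} with Corollary \ref{cor:hollow}.

If $s=d+1\le N/2$, then $d\ge3$, $s\le d^2-d$ and $m\ge(d-1)^2$. By Lemma \ref{lem:hollow}\,\ref{it:share}, the space $\fs$ is a sum of $d-1$ hollow subspaces of dimension $s$. Take their $(d-1)^2$ pairwise products.

If $s>N/2$, note that $\lceil N/2\rceil\le d^2-d$. By the same lemma, $\fs$ is a sum of two hollow subspaces of dimension $\lceil N/2\rceil\le s$. Take their four products.

Finally let $m\ge3$ and $s\ge s'=\lceil2N/3\rceil$. Write $\fs$ as a direct sum of three subspaces, each of dimension at least $\lfloor N/3\rfloor$. Let $E_a=F_a$ be an $s'$-dimensional subspace containing the two summands other than the $a$-th. Then \eqref{eq:span} holds with three terms, so it holds for general triples of $s'$-dimensional subspaces. Since $s'\le d^2-d$ and $3\le d+1$, Lemma \ref{lem:hollow}\,\ref{it:share} applies again.
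\end{proof}

\subsection{From Finiteness to Rigidity}
One additional outcome always removes a finite ambiguity.

\begin{lemma}\label{lem:onemore}
If a general tuple in $X_k^{m-1}$ is $k$-finite, then a general tuple in $X_k^m$ is $k$-rigid.
\end{lemma}

\begin{proof}
Let $T\in X_k^{m-1}$ be $k$-finite, and let $S_1,\dots,S_q$ represent the cosets in $\Gamma_k(T)$ other than $H$. By Lemma \ref{lem:stabilizer}, a general $T_m\in X_k$ satisfies $S_jT_mS_j^{-1}\notin X_k$ for all $j$. Then $(T,T_m)$ is $k$-rigid. So the constructible set of $k$-rigid tuples is dense.
\end{proof}

To reach the exact threshold we use the fact that all preimages of a general point of $\cM$ share its normal vectors. This principle is familiar from the study of secant varieties \cite{CC}. Here a normal vector is itself a tuple of maps, of rank at most $s$, and Lemma \ref{lem:onemore} can be applied to that tuple.

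\begin{prop}\label{prop:rigid}
If $m\ge8$ and $ms^2>N^2$, then a general tuple in $X_k^m$ is $k$-rigid.
\end{prop}

\begin{proof}
If $(m-1)s^2\ge N^2$, apply Proposition \ref{prop:finite} and Lemma \ref{lem:onemore}. So assume
\[
(m-1)s^2<N^2<ms^2.
\]
Then $s<N/2$ and $m=\lceil N^2/s^2\rceil$. Also $s$ does not divide $N$, so $s\ne d+1$. Since $m\ge8$,
\begin{equation}\label{eq:eight}
(m-5)s\ge\sqrt m\,s>N.
\end{equation}
Moreover $k>N/2$. Proposition \ref{prop:finite} and Lemma \ref{lem:onemore}, with the roles of $k$ and $s$ exchanged, show that
\begin{equation}\label{eq:dual}
\text{a general tuple in $X_s^5$ is $s$-rigid.}
\end{equation}

Let $\cC$ be the vector bundle over $\cB$ consisting of all $(T,E,F,Y)$ with $Y\in E\otimes F$. It maps onto $X_s$ by $(T,E,F,Y)\mapsto Y$. Define
\[
\mu:\cC^m\to\fs\otimes\fs,\qquad\mu=\sum_a[T_a,Y_a].
\]
We construct a convenient zero of $\mu$. By Lemmas \ref{lem:span} and \ref{lem:relation}, Corollary \ref{cor:hollow} and \eqref{eq:eight}, there are $s$-dimensional subspaces $E_a',F_a\subseteq\fs$, with $E_a'$ hollow, and tensors $W_a\in E_a'\otimes F_a$ of rank $s$, such that
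\[
\sum_aE_a'\otimes F_a=\fs\otimes\fs,\qquad\sum_aW_a=0,\qquad\sum_{a>5}E_a'=\fs.
\]
Lemma \ref{lem:degenerate} gives $T_a=x_a\otimes I$, subspaces $E_a$, and $Y_a\in E_a\otimes F_a$ with $[T_a,Y_a]=W_a$. These data define a point $z\in\mu^{-1}(0)$.

The differential of $\mu$ at $z$ is surjective on each of two sets of directions.
\begin{enumerate}[label=(\alph*)]
\item Vary only the $Y_a$, inside $E_a\otimes F_a$. The range is $\sum_aE_a'\otimes F_a=\fs\otimes\fs$.
\item Vary only the entries with $a>5$. For $g\in\GL(\fs)$ we may replace $(F_a,Y_a)$ by $(gF_a,(\mathrm{id}\otimes g)Y_a)$, keeping $T_a$ and $E_a$. This replaces $W_a$ by $(\mathrm{id}\otimes g)W_a$. Since $W_a$ has rank $s$, the resulting derivatives fill $E_a'\otimes\fs$. These spaces add up to $\fs\otimes\fs$.
\end{enumerate}
So $\mu^{-1}(0)$ is a complex manifold near $z$. Its projection to $\cB^m$ is a submersion there by (a), and its projection to the first five factors $\cC^5$ is a submersion by (b). Preimages of nonempty Zariski open sets under these projections are open and dense near $z$.

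Let $O\subseteq X_k^m$ be any nonempty Zariski open set. By the previous paragraph and \eqref{eq:dual}, there is a zero of $\mu$ such that $T$ lies in $O$, the conclusions of Lemma \ref{lem:criterion} hold for $T$, and $(Y_1,\dots,Y_5)$ is $s$-rigid. We show that this $T$ is $k$-rigid.

Because $Y_a\in E_a\otimes F_a$ and $\sum_a[T_a,Y_a]=0$, the tuple $Y$ is orthogonal to the range of \eqref{eq:differential}. By Lemma \ref{lem:criterion}\,\ref{it:smooth}, it is orthogonal to the tangent space to $\cM$ at $T$. Let $S\in\Gamma_k(T)$. The variety $S^{-1}X_k^mS$ is contained in $\cM$ and passes through $T$. Hence $SY_aS^{-1}$ is orthogonal to the tangent space to $X_k$ at $ST_aS^{-1}$. By Lemma \ref{lem:criterion}\,\ref{it:exact} and \eqref{eq:tangent}, the rank of $SY_aS^{-1}$ is at most $s$. Therefore
\[
S\in\Gamma_s(Y_1,\dots,Y_5)=H.
\]
The $k$-rigid tuples thus meet every nonempty Zariski open set. As they form a constructible set, the proof is complete.
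\end{proof}

\subsection{Proofs of Theorem \ref{thm:main}\,\ref{it:finite}, \ref{it:above} and Theorem \ref{thm:few}}\label{ssec:proofs}
In every case the hypotheses imply $k<n$. By Proposition \ref{prop:transfer}, it suffices to prove that a general tuple is $k$-finite or $k$-rigid, as appropriate.

Parts \ref{it:finite} and \ref{it:above} of Theorem \ref{thm:main} follow from Propositions \ref{prop:finite} and \ref{prop:rigid}. In Theorem \ref{thm:few}, the hypothesis of \ref{it:five} says that $m-1\ge4$ and $(m-1)s^2\ge N^2$. The hypothesis of \ref{it:four} says that $m-1\ge3$ and $s\ge2N/3$. Both cases follow from Proposition \ref{prop:finite} and Lemma \ref{lem:onemore}. Part \ref{it:two} follows from Lemma \ref{lem:perfect}.\qed

\section{Identifiability Fails at and below the Threshold}\label{sec:below}

In this section dimensions are real unless stated otherwise.

\subsection{Set up}
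Let $\cA$ be the real affine space of $m$-tuples of maps in $\cL$ that preserve Hermitian matrices and whose sum preserves the trace. Consider the semialgebraic map
\[
\theta:G\times\cI\to\cA,\qquad\theta(S,\Psi)=S^{-1}\Psi S.
\]
The compact group $\cU$ acts freely on each fiber by $(S,\Psi)\mapsto(uS,u\Psi u^{-1})$. If $\Phi\in\cI$ is generating, then Lemma \ref{lem:realization} identifies the $\cU$-orbits in $\theta^{-1}(\Phi)$ with the equivalence classes of instruments indistinguishable from $\Phi$. The fibers over conjugates of $\Phi$ by $G$ are translates of this fiber. Generic instruments are generating, by Lemma \ref{lem:perfect} and the proof of Proposition \ref{prop:transfer}.

Since $\dim G=n^2-n$ and $\dim\cA=mn^2-n$, formula \eqref{eq:dimI} gives
\begin{equation}\label{eq:count}
\dim(G\times\cI)=\dim\cA+N-\Delta.
\end{equation}

\begin{lemma}\label{lem:proper}
Let $\cA_0\subseteq\cA$ be the open set of generating tuples. The map $\theta$ is proper over $\cA_0$. If $m\ge3$, then $\cA\setminus\cA_0$ has codimension at least two.
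\end{lemma}

\begin{proof}
Suppose $S_j^{-1}\Psi^{(j)}S_j\to T\in\cA_0$. Passing to a subsequence, we may assume $\Psi^{(j)}\to\Psi$ and $S_j/\|S_j\|\to R\ne0$. Then $RT_a=\Psi_aR$ for all $a$. So $\ker R$ is invariant under $T$, and $R$ is invertible. Moreover $0\ne\tr\circ R=\lim\|S_j\|^{-1}\tr$, so $\|S_j\|$ has a finite nonzero limit. Hence $S_j$ converges in $G$.

By Burnside's theorem, a tuple that is not generating has a common invariant subspace of some complex dimension $0<j<n$. In $\cL^{m-1}$, the tuples with such a subspace have complex codimension at least $(m-2)j(n-j)\ge2$. So their real points have real codimension at least two. The first $m-1$ entries of an element of $\cA$ are unconstrained apart from being real, and the second assertion follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}\,\ref{it:below} and \ref{it:at}}
Suppose $\Delta<0$. Let $\cI'$ be the set of generating instruments whose fiber consists of finitely many $\cU$-orbits. These are the generating instruments whose fiber has dimension $N$, so $\cI'$ is semialgebraic. Then
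\[
\dim(G\times\cI')\le\dim\cA+N<\dim(G\times\cI)
\]
by \eqref{eq:count}. This proves \ref{it:below}.

Suppose $\Delta=0$. Then $s\ge1$ and $m\ge4$. Put
\[
\cA_1=\cA_0\setminus\theta\big(G\times(\cI\setminus\cI^\circ)\big).
\]
This set is open, by Lemma \ref{lem:proper}. Every nonempty fiber of $\theta$ on $G\times(\cI\setminus\cI^\circ)$ contains a $\cU$-orbit. By \eqref{eq:dimI} and \eqref{eq:count}, the removed set therefore has codimension at least $2s+1\ge3$. Together with Lemma \ref{lem:proper}, this shows that $\cA_1$ is dense and connected. By \eqref{eq:count}, the induced map
\[
\theta^{-1}(\cA_1)/\cU\to\cA_1
\]
is a proper smooth map between manifolds of the same dimension, without boundary. The number of preimages of a regular value is thus finite and constant modulo $2$.

The sum of the maps in an instrument has spectral radius $1$. So $\theta$ misses the nonempty open set of $T\in\cA$ for which $\sum_aT_a$ has spectral radius greater than $1$. It follows that every regular value has an even number of preimages.

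Let $\mathcal N$ be the complement in $\cA$ of the set of these regular values. By Sard's theorem it is a semialgebraic set of dimension less than $\dim\cA$. Let $\cI''$ be the semialgebraic set of generating identifiable instruments. Over each point of $\theta(G\times\cI'')$ the fiber is exactly one $\cU$-orbit, so these points lie in $\mathcal N$. Hence
\[
\dim(G\times\cI'')\le\dim\mathcal N+N<\dim(G\times\cI),
\]
which proves \ref{it:at}.\qed

\subsection{Examples}

\begin{example}
A generic qubit instrument of Kraus rank $3$ is identifiable if and only if it has at least $10$ outcomes. With $9$ outcomes it has a finite, nontrivial ambiguity. For a qutrit and $k=5,6,7,8$, the least numbers of outcomes giving generic identifiability are $5,8,17,65$ respectively. For $k=d^2$ no number of outcomes suffices.
\end{example}

\begin{example}
Genericity cannot be omitted, however large $\Delta$ is. For any unitaries $U_1,\dots,U_m$, the instrument $\Phi_a(\rho)=\frac1mU_a\rho U_a^*$ produces independent, uniformly distributed outcomes. All such instruments are indistinguishable from one another.
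\end{example}

\end{document}
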